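\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\curv}{curv}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
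\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cb}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\CP}{\text{c.p.}}

\begin{document}

\title{On Singular Courant Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Courant algebroids with no assumption on the rank of the anchor. Every Courant algebroid determines a Lie--Rinehart algebra with a nondegenerate invariant symmetric tensor. Such an algebra comes from a Courant algebroid if and only if its first Pontryagin class vanishes, and the Courant algebroids inducing it are then parametrized by a quotient of a third cohomology group of its singular foliation. We also construct a degree-$3$ characteristic class, which restricts to the Cartan class of every isotropy Lie algebra. For anchors of constant rank, this is the main theorem of Chen, Sti\'enon and Xu. Examples show that the quadratic structures and cohomology groups of the regular theory do not suffice in general.
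\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The anchor of a Courant algebroid~\cite{LWX} may change rank from point to point. It does so in many basic examples, such as the Courant algebroids attached to Lie algebra actions~\cite{LM}. The classification theory, on the other hand, has been developed for anchors of constant rank. \v{S}evera~\cite{Severa} showed that exact Courant algebroids over $M$ correspond to elements of $H^3_{DR}(M)$. \v{S}evera and Bressler~\cite{Bressler} treated the transitive case, where the first Pontryagin class appears as an obstruction.

The most general result known to us is due to Chen, Sti\'enon and Xu~\cite{CSX}. It concerns regular Courant algebroids $E$, those for which the image $F$ of the anchor $\rho$ is a subbundle of $TM$. In this case $E/(\ker\rho)^\perp$ is a Lie algebroid with an invariant metric on the kernel of its anchor. They proved that such a quadratic Lie algebroid comes from a Courant algebroid exactly when a class in $H^4(F)$ vanishes, and that the Courant algebroids inducing it are parametrized by a quotient of $H^3(F)$. They also attached to $E$ a degree-$3$ class in its naive cohomology. Their proofs rest on a splitting $E\cong F^*\oplus\cG\oplus F$, as does the later computation of the standard cohomology in~\cite{CCX}.

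Several parts of the picture are known without regularity. Roytenberg~\cite{Roytenberg} observed that $\Gamma(E)/\rho^*\Omega^1(M)$ is a Lie--Rinehart algebra with an invariant form on the kernel of its anchor. He also studied twists by $3$-forms on $M$ and a canonical class in the standard cohomology of $E$. Liu, Sheng and Xu~\cite{LSX} showed that the Jacobiator of a given pre-Courant bracket obstructs its deformation into a Courant bracket by a $3$-form on $M$. Pym and Safronov~\cite{PS} identified twisted Courant algebroids with $2$-shifted symplectic $L_\infty$-algebroids, and a local splitting theorem is proved in~\cite{BBLM}. These results do not say which Lie--Rinehart algebras arise, nor from how many Courant algebroids. We answer both questions here.

The first step is to choose the right quadratic structure. On $\cA_E=\Gamma(E)/\rho^*\Omega^1(M)$ we retain the image $t\in S^2\cA_E$ of the \emph{inverse} of the metric. We call $(\cA_E,t)$ the ample algebra of $E$. It is a quadratic Lie--Rinehart algebra in the sense of Definition~\ref{def:quad}, a notion which makes no reference to a vector bundle. We prove that the bundle $E$, its metric and its anchor can be rebuilt from it. This replaces the splitting.

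The second step is to attach cohomology groups $\cH^\bullet(\cF)$ to a singular foliation $\cF$, and groups $H^\bullet(\cA)$ to a Lie--Rinehart algebra $\cA$. They reduce to leafwise de~Rham cohomology for a regular foliation, and to Lie algebroid cohomology for a Lie algebroid. Our main result is the following.

\begin{thm*}
Let $M$ be a connected manifold, and let $\Phi$ send the isomorphism class of an arbitrary Courant algebroid over $M$ to that of its ample algebra.
\begin{enumerate}
\item A quadratic Lie--Rinehart algebra $\cA$ with singular foliation $\cF$ lies in the image of $\Phi$ if and only if its first Pontryagin class $p_1(\cA)\in\cH^4(\cF)$ vanishes.
\item In that case, twisting by closed $3$-forms on $\cF$ makes $\Phi^{-1}([\cA])$ a principal homogeneous space of $\cH^3(\cF)/\II$. Here $\II$ is the image of an explicit homomorphism $\Aut(\cA)\to\cH^3(\cF)$.
\item Every Courant algebroid $E$ has a characteristic class $\chi(E)\in H^3(\cA_E)$. Its restriction to the isotropy Lie algebra at any point of $M$ is the class of the Cartan $3$-form.
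\end{enumerate}
For regular Courant algebroids, $p_1$, the parametrization and $\chi$ are those of~\cite{CSX}.
\end{thm*}

The literal extension of the regular theorem is false in three ways. First, statement~(2) fails if $t$ is replaced by the form on the kernel of the anchor. Second, the characteristic class need not come from naive cohomology. Both failures occur for an action of $\mathfrak{so}(4)$ on $\RR^4$ (Example~\ref{ex:so4}), where we also carry out the classification. Third, the obstruction in~(1) need not be represented by a $4$-form on $\cF$. It can be nonzero on every neighborhood of a point, for a foliation generated by two commuting vector fields (Example~\ref{ex:local}).

Some of our tools have well-known antecedents. The complex defining $\cH^\bullet(\cF)$ is a Weil algebra modulo contact forms, in the spirit of the characteristic cohomology of Bryant and Griffiths~\cite{BG}. We encode brackets by Chern--Simons elements, as is done for the Courant sigma model in~\cite{FRS}, using a variant of a $3$-form of Alekseev and Xu~\cite{AX}. The reconstruction of $E$ is analogous to the strictification in~\cite{PS}, although it starts from a module and a tensor rather than from a complex of vector bundles.

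\section{Preliminaries}

Throughout, $M$ is a connected manifold, $R=C^\infty(M)$, and $\XX$ and $\Omega^1$ are the modules of vector fields and $1$-forms. We identify a vector bundle with its module of sections, which is finitely generated and projective. Unless stated otherwise, linear maps and tensor operations are taken over $R$, and isomorphisms cover the identity of $M$. Elements of $S^2$ are identified with symmetric tensors. Repeated indices are summed.

\subsection{Courant algebroids}

Let $E$ be a pseudo-Euclidean vector bundle with a bundle map $\rho:E\to\XX$. We identify $E^*$ with $E$, so that $\rho^*$ maps $\Omega^1$ to $E$. A \textbf{metric bracket} is an $\RR$-bilinear operation $\circ$ on $E$ such that
\begin{gather*}
\rho(e_1)\ip{e_2}{e_3}=\ip{e_1\circ e_2}{e_3}+\ip{e_2}{e_1\circ e_3},\\
e_1\circ e_2+e_2\circ e_1=\rho^*d\ip{e_1}{e_2}.
\end{gather*}
These conditions imply $e_1\circ(fe_2)=f\,e_1\circ e_2+(\rho(e_1)f)e_2$. A metric connection $\nabla$ yields the metric bracket
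$\nabla_{\rho(e_1)}e_2-\nabla_{\rho(e_2)}e_1+\rho^*\ip{\nabla e_1}{e_2}$, and all metric brackets form an affine space over $\wedge^3E^*$. We write $\cb{e_1}{e_2}=\frac12(e_1\circ e_2-e_2\circ e_1)$.

The bracket makes $E$ a \textbf{Courant algebroid} if the Jacobiator
\[
J(e_1,e_2,e_3,e_4)=\ip{e_1\circ(e_2\circ e_3)-(e_1\circ e_2)\circ e_3-e_2\circ(e_1\circ e_3)}{e_4}
\]
vanishes. The remaining axioms listed in~\cite{CSX} then follow~\cite{Uchino}; in particular $\rho\rho^*=0$. We shall use two known facts.
\begin{itemize}
\item If a metric bracket satisfies $\rho(e_1\circ e_2)=[\rho(e_1),\rho(e_2)]$, then $J$ is a section of $\wedge^4E^*$ \cite[\S3]{LSX}.
\item In a Courant algebroid, $\rho^*\Omega^1$ is a two-sided ideal, and $E/\rho^*\Omega^1$ is a Lie--Rinehart algebra \cite[\S2.3]{Roytenberg}.
\end{itemize}

\subsection{Quadratic Lie--Rinehart algebras}

By a \textbf{Lie--Rinehart algebra} we mean a finitely generated $R$-module $\cA$ with a real Lie bracket and a linear, bracket-preserving anchor $a:\cA\to\XX$, such that $[u,fv]=f[u,v]+(a(u)f)v$. Its \textbf{singular foliation} is $\cF=a(\cA)$. For $x\in M$, let $I_x\subset R$ be the ideal of $x$ and $\cA_x=\cA/I_x\cA$. The kernel $\mfg_x$ of $\cA_x\to T_xM$ is the \textbf{isotropy Lie algebra} at $x$. The operator $[u,-]$ extends to a derivation $L_u$ of the tensor algebra of $\cA$.

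\begin{defn}\label{def:quad}
A Lie--Rinehart algebra $\cA$ is \textbf{quadratic} if it is equipped with a tensor $t\in S^2\cA$ having the following two properties.
\begin{enumerate}
\item Invariance: $L_ut=0$ for all $u\in\cA$.
\item Nondegeneracy: for every $R$-module $N$, the image of
\[ t^\sharp:\Hom(\cA,N)\to\cA\otimes N,\qquad \lambda\mapsto(1\otimes\lambda)t, \]
is the kernel of $a\otimes1:\cA\otimes N\to\XX\otimes N$.
\end{enumerate}
Isomorphisms are required to preserve the anchor, the bracket and $t$.
\end{defn}

Taking $N=R/I_x$ shows that $t_x$ is the inverse of a nondegenerate invariant form $(-,-)$ on $\mfg_x$. With the sign used in~\cite{CSX}, the \textbf{Cartan $3$-form} of $\mfg_x$ is $-([u,v],w)$.

\begin{lem}\label{lem:coker}
Let $E$ be a pseudo-Euclidean bundle with a map $\rho:E\to\XX$ such that $\rho\rho^*=0$. Then the image $t$ of the inverse metric in $S^2(E/\rho^*\Omega^1)$ is nondegenerate.
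\end{lem}

\begin{proof}
Put $\cA=E/\rho^*\Omega^1$. Under $\Hom(E,N)\cong E\otimes N$, the submodule $\Hom(\cA,N)$ becomes the kernel of $\rho\otimes1$, and $t^\sharp$ becomes the restriction of the projection $E\otimes N\to\cA\otimes N$. This projection is onto, so it maps $\ker(\rho\otimes1)$ onto $\ker(a\otimes1)$.
\end{proof}

If $E$ is a Courant algebroid, then $t$ is also invariant, since each $e\circ-$ preserves the metric. Thus $\cA_E=E/\rho^*\Omega^1$ is quadratic. We call it the \textbf{ample algebra} of $E$. It is a vector bundle if and only if $E$ is regular.

\begin{defn}
A \textbf{model} of a quadratic Lie--Rinehart algebra $\cA$ is a pseudo-Euclidean bundle $E$ with a linear surjection $\pi:E\to\cA$ such that $\pi\otimes\pi$ maps the inverse metric to $t$ and $\ker\pi=\rho^*\Omega^1$, where $\rho=a\pi$.
\end{defn}

No bracket on $E$ is involved. Note that $\rho\rho^*=0$ in any model, so that $\ker\pi$ is isotropic.

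\begin{thm}\label{thm:model}
Every quadratic Lie--Rinehart algebra has a model. For any two models $(E,\pi)$ and $(E',\pi')$, there is an isometry $\psi:E\to E'$ with $\pi'\psi=\pi$.
\end{thm}

The proof occupies Sections~\ref{sec:existence} and~\ref{sec:uniqueness}.

\begin{rmk}
Suppose that $\cF$ is a subbundle $F$ of $TM$. By Theorem~\ref{thm:model}, $\cA$ is then a vector bundle, and $t$ is the inverse of an invariant metric on $\cG=\ker a$. Conversely, the inverse of such a metric satisfies Definition~\ref{def:quad}, because $\cA\cong\cG\oplus F$ and $F$ is a direct summand of $TM$. So we recover exactly the quadratic Lie algebroids of~\cite{CSX}.
\end{rmk}

\subsection{Cohomology of a singular foliation}\label{sec:W}

A \textbf{presentation} of a Lie--Rinehart algebra $\cA$ is a vector bundle $P$ with a linear surjection $\pi:P\to\cA$. We write $\rho=a\pi$. A \textbf{lifted bracket} is a skew-symmetric bracket on $P$ which satisfies the Leibniz rule and is preserved by $\pi$. To obtain one, start from $\nabla_{\rho(p)}q-\nabla_{\rho(q)}p$ for a connection $\nabla$. The failure of $\pi$ to preserve this bracket is a linear map $\wedge^2P\to\cA$, which we lift to $P$ and use as a correction. A presentation of $\cA$ is also a presentation of $\cF$.

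A lifted bracket defines, by the Cartan formula, a derivation $d_P$ of $\wedge P^*$. It satisfies $d_Pf=\rho^*df$ and $d_P^2f=0$ for $f\in R$. Put
\[
\cC=P^*/\rho^*\Omega^1,\qquad \cW(P)=\wedge P^*\otimes S\,\cC,
\]
with $P^*$ in degree $1$ and $\cC$ in degree $2$. Write $\bar\alpha\in\cC$ for the class of $\alpha\in P^*$. Let $\delta$ be the $R$-linear derivation with $\delta\alpha=\bar\alpha$ and $\delta\bar\alpha=0$. Define a derivation $d$ of $\cW(P)$ by
\begin{equation}\label{eq:d}
d=d_P+\delta\ \text{ on }\wedge P^*,\qquad d\bar\alpha=-d(d_P\alpha)=-d_P^2\alpha-\delta d_P\alpha .
\end{equation}
The last expression vanishes for $\alpha=d_Pf$, and its value on $f\alpha$ is $f\,d\bar\alpha+d_Pf\,\bar\alpha$. Since exact forms generate $\Omega^1$, the derivation $d$ is well defined. We have $d^2=0$ on $R$ and on $P^*$. Since $\bar\alpha=d\alpha-d_P\alpha$, it follows that $d^2=0$ everywhere.

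Each $\cW^k(P)$ is the cokernel of a vector bundle map. Hence, by a partition of unity, identities in $\cW(P)$ can be checked locally.

\begin{lem}\label{lem:univ}
Let $\cB$ be a commutative dg algebra. Let $\mu:R\to\cB^0$ be an algebra morphism, and let $\vartheta:P^*\to\cB^1$ be a linear map over $\mu$ with $\vartheta(\rho^*df)=d\mu(f)$ for all $f\in R$. Then $\mu$ and $\vartheta$ extend uniquely to a dg algebra morphism $\cW(P)\to\cB$.
\end{lem}

\begin{proof}
Extend $\vartheta$ multiplicatively to $\wedge P^*$. We are forced to send $\bar\alpha$ to $d\vartheta(\alpha)-\vartheta(d_P\alpha)$. This expression is linear in $\alpha$ and vanishes on $\rho^*df$, so we get an algebra morphism. It commutes with $d$ on $R$ and on $P^*$, hence also on $dP^*$, and these generate $\cW(P)$.
\end{proof}

Consequently, the dg algebra $\cW(P)$ and its graded subalgebra $\wedge P^*$ depend only on $(P,\rho)$. Only the elements $\bar\alpha$ depend on the lifted bracket. Every anchor-preserving map $\phi:P'\to P$ induces a dg algebra morphism $\phi^*:\cW(P)\to\cW(P')$, and
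\begin{equation}\label{eq:pull}
\phi^*\bar\alpha=\overline{\phi^*\alpha}+\alpha(\beta_\phi),\qquad\text{where}\quad \beta_\phi(p,q)=[\phi p,\phi q]-\phi[p,q].
\end{equation}
Given two such maps $\phi_0$ and $\phi_1$, put $\phi_s=(1-s)\phi_0+s\phi_1$. By Lemma~\ref{lem:univ}, $\alpha\mapsto\phi_s^*\alpha$ extends to a morphism
\begin{equation}\label{eq:family}
\Psi:\cW(P)\to\cW(P')\otimes_\RR\RR[s,ds].
\end{equation}
Integration over $0\le s\le1$ then gives an operator $h$ with
\begin{equation}\label{eq:homotopy}
\phi_1^*-\phi_0^*=dh+hd.
\end{equation}
By projectivity, there are anchor-preserving maps in both directions between any two presentations of $\cF$. Hence
\[ \cH^\bullet(\cF):=H^\bullet(\cW(P),d) \]
depends only on $\cF$, up to canonical isomorphism. If $\cF$ is a subbundle $F$, the choice $P=F$ gives $\cC=0$ and $\cH^\bullet(\cF)=H^\bullet(F)$.

In degree $3$ there is a more concrete description. Let $\Omega^k(\cF)$ be the kernel of $\delta$ on $\wedge^kP^*$. Its elements are the alternating multilinear forms $\omega$ on $\cF$ such that $\omega(X_1,\dots,X_{k-1},-)$ is the restriction of a $1$-form on $M$, for all $X_i\in\cF$. We call them \textbf{forms on $\cF$}. For such a form, $0=d^2\omega=d_P^2\omega+\delta d_P\omega$, and the two terms vanish separately. So $\Omega^\bullet(\cF)$ is a subcomplex of $\cW(P)$, whose differential is given by the Cartan formula.

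\begin{lem}\label{lem:three}
\begin{enumerate}
\item The sequence $\wedge^2P^*\xrightarrow{\delta}P^*\otimes\cC\xrightarrow{\delta}S^2\cC$ is exact.
\item An exact element of $\cW^3(P)$ which lies in $\wedge^3P^*$ belongs to $d\Omega^2(\cF)$.
\item $\cH^3(\cF)$ is the third cohomology group of $\Omega^\bullet(\cF)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lift an element of the kernel to $P^*\otimes P^*$. Its image in $S^2P^*$ lies in $P^*\cdot\rho^*\Omega^1$. After subtracting an element of $P^*\otimes\rho^*\Omega^1$, we may therefore assume that the lift is skew-symmetric. The image of a skew-symmetric tensor lies in $\delta(\wedge^2P^*)$.

(2) We have $\cW^2=\wedge^2P^*\oplus\cC$ and $d\bar\alpha=-d(d_P\alpha)$. So the element equals $dB=d_PB+\delta B$ for some $B\in\wedge^2P^*$, and the hypothesis forces $\delta B=0$.

(3) Write $z\in\cW^3$ as $z_0+z_1$, with $z_0\in\wedge^3P^*$ and $z_1\in P^*\otimes\cC$. The $S^2\cC$-component of $dz$ is $\delta z_1$. If $dz=0$, then by (1) we can remove $z_1$ by subtracting a coboundary. What remains is a closed element of $\Omega^3(\cF)$. Injectivity is (2).
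\end{proof}

\subsection{Cohomology of a Lie--Rinehart algebra}\label{sec:HA}

Let $\pi:P\to\cA$ be a presentation. The \textbf{curvature} of a dg algebra morphism $f:\cW(P)\to\cB$ is the linear map $\alpha\mapsto f(\bar\alpha)$, regarded as an element $\curv(f)\in\cB^2\otimes P$. We say that $f$ is \textbf{flat} if $(1\otimes\pi)\curv(f)=0$ in $\cB^2\otimes\cA$. Changing the lifted bracket changes $\curv(f)$ by a term with values in $\ker\pi$, so flatness does not depend on that choice.

Let $\cJ(P)$ consist of the elements annihilated by every flat morphism. It is a dg ideal, and we set
\[ H^\bullet(\cA):=H^\bullet\big(\cW(P)/\cJ(P)\big). \]

\begin{lem}\label{lem:HA}
\begin{enumerate}
\item $H^\bullet(\cA)$ is independent of the presentation, up to canonical isomorphism.
\item If $\cA$ is a Lie algebroid, then $H^\bullet(\cA)$ is its Lie algebroid cohomology.
\item There are canonical maps $a^*:\cH^\bullet(\cF)\to H^\bullet(\cA)$ and $i_x^*:H^\bullet(\cA)\to H^\bullet(\mfg_x)$, for $x\in M$.
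\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\phi_0,\phi_1:P'\to P$ satisfy $\pi\phi_i=\pi'$, and let $f$ be a flat morphism on $\cW(P')$. By~\eqref{eq:pull}, the curvature of $(f\otimes1)\Psi$ is
\[ (1\otimes\phi_s)\curv(f)+f(\beta_{\phi_s})+ds\,f(\phi_1-\phi_0). \]
Here $\beta_{\phi_s}$ and $\phi_1-\phi_0$ are $P$-valued forms on $P'$, and both take values in $\ker\pi$. So all three terms are annihilated by $1\otimes\pi$, and $(f\otimes1)\Psi$ is flat. It follows that $\phi_0^*$, $\phi_1^*$ and $h$ map $\cJ(P)$ into $\cJ(P')$. Thus~\eqref{eq:homotopy} descends to the quotients.

(2) Take $P=\cA$. A morphism is flat if and only if it annihilates $\cC$. The projection $\cW(P)\to\wedge P^*$ is such a morphism, so $\cW(P)/\cJ(P)=\wedge\cA^*$.

(3) The map $a^*$ is induced by the projection onto the quotient. For $i_x^*$, choose an $\RR$-linear lift $\ell:\mfg_x\to P_x$. By Lemma~\ref{lem:univ}, evaluation at $x$ followed by $\ell^*$ extends to a morphism $\cW(P)\to\wedge\mfg_x^*$. Its curvature $[\ell u,\ell v]-\ell[u,v]$ maps to zero in $\cA_x$, so it is flat. As in (1), two lifts are joined by a flat morphism into $\wedge\mfg_x^*\otimes_\RR\RR[s,ds]$, and hence induce the same map in cohomology.
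\end{proof}

If $\omega\in\Hom(\wedge^k\cA,R)$, then every flat morphism annihilates $\delta\pi^*\omega$. Hence $\pi^*$ maps the cohomology of the complex $\Hom(\wedge^\bullet\cA,R)$ to $H^\bullet(\cA)$, compatibly with restriction to the $\mfg_x$. For $\cA=\cA_E$, this complex is the naive complex of $E$~\cite{SX}.

\subsection{The first Pontryagin class}

Let $(E,\pi)$ be a model of a quadratic Lie--Rinehart algebra $\cA$, and choose a lifted bracket on $E$. The metric identifies $\cC=E^*/\rho^*\Omega^1$ with $\cA$. So $t\in S^2\cA$ defines an element $\pp\in S^2\cC\subset\cW^4(E)$.

For local computations, let $(e_i)$ be a frame in which $g_{ij}=\ip{e_i}{e_j}$ is constant, and let $(\theta^i)$ be the dual coframe. We raise and lower indices with $g$, and put $c_{ijk}=\ip{[e_i,e_j]}{e_k}$. Then
\begin{equation}\label{eq:plocal}
\bar\theta^k=d\theta^k+\tfrac12c_{ij}{}^k\theta^i\theta^j,\qquad \pp=g_{ij}\bar\theta^i\bar\theta^j,
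\end{equation}
and $\bar\theta^i\in\cC$ corresponds to $\pi(e^i)\in\cA$.

\begin{lem}\label{lem:p}
The element $\pp$ is closed and does not depend on the lifted bracket.
\end{lem}

\begin{proof}
Another lifted bracket differs from the given one by some $\beta:\wedge^2E\to\rho^*\Omega^1$. It replaces $\bar\theta^i$ with $\bar\theta^i+\beta^i$, and so changes $\pp$ by $2g_{ij}\beta^i\bar\theta^j+g_{ij}\beta^i\beta^j$. The first term is $2\pi\beta=0$. The second vanishes because $\rho^*\Omega^1$ is isotropic.

By~\eqref{eq:d}, $d\bar\theta^k=c_{ij}{}^k\bar\theta^i\theta^j-d_E^2\theta^k$. Therefore
\[
d\pp=2\,\theta^j\otimes\pi(e^i)\,[\pi e_i,\pi e_j]-2\,d_E^2\theta^k\otimes\pi(e_k).
\]
The first term is $-\theta^j\otimes L_{\pi e_j}t$, which vanishes by invariance. The second is a multiple of the image under $\pi$ of the Jacobiator of the lifted bracket. It vanishes because $\cA$ is a Lie algebra.
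\end{proof}

By Theorem~\ref{thm:model}, the class $p_1(\cA)=[\pp]\in\cH^4(\cF)$ does not depend on the model. We call it the \textbf{first Pontryagin class} of $\cA$.

In the regular case, let $\lambda:F\to E$ split the anchor. Then $\pi\beta_\lambda$ is the curvature $R^\kappa$ of the splitting $\kappa=\pi\lambda$, and~\eqref{eq:pull} gives $\lambda^*\pp=\langle R^\kappa\wedge R^\kappa\rangle$. This is the $4$-form used in~\cite{CSX}.

\begin{thm}\label{thm:obstruction}
A quadratic Lie--Rinehart algebra $\cA$ is isomorphic to the ample algebra of a Courant algebroid if and only if $p_1(\cA)=0$.
\end{thm}

This will follow from the more precise Theorem~\ref{thm:torsor}.

\subsection{Chern--Simons elements and the characteristic class}

Let $\circ$ be a metric bracket on the model $E$. Following~\cite{AX}, we compare it with the lifted bracket by setting
\[
C(e_1,e_2,e_3)=\tfrac23\ip{\cb{e_1}{e_2}}{e_3}-\ip{[e_1,e_2]}{e_3}+\CP
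\]
Put $\Lambda=(\rho(e_3)f)\ip{e_1}{e_2}-(\rho(e_2)f)\ip{e_1}{e_3}$. When $e_1$ is replaced by $fe_1$, the cyclic sums of $\ip{\cb{e_1}{e_2}}{e_3}$ and $\ip{[e_1,e_2]}{e_3}$ fail to be linear by $\frac32\Lambda$ and $\Lambda$ respectively. Hence $C\in\wedge^3E^*$.

The element $g_{ij}\theta^i\bar\theta^j\in E^*\otimes\cC$ is globally defined. We call
\[ \cs(\circ)=g_{ij}\theta^i\bar\theta^j+C\in\cW^3(E) \]
the \textbf{Chern--Simons element} of $\circ$. The functions $\gamma_{ijk}=\ip{e_i\circ e_j}{e_k}$ are totally skew-symmetric, and $C=(\frac13\gamma_{ijk}-\frac12c_{ijk})\theta^i\theta^j\theta^k$. Thus
\begin{equation}\label{eq:cslocal}
\cs(\circ)=g_{ij}\theta^i\,d\theta^j+\tfrac13\gamma_{ijk}\theta^i\theta^j\theta^k.
\end{equation}
This shows that $\cs(\circ)$ is independent of the lifted bracket and is natural under anchor-preserving isometries.

For $H\in\wedge^3E^*$, define the \textbf{twist} of $\circ$ by
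\[ \ip{e_1\circ_He_2}{e_3}=\ip{e_1\circ e_2}{e_3}+\tfrac12H(e_1,e_2,e_3). \]
Then $\cs(\circ_H)=\cs(\circ)+H$. Therefore $\cs$ is a bijection from the set of metric brackets onto $g_{ij}\theta^i\bar\theta^j+\wedge^3E^*$.

A \textbf{Courant extension} of $\cA$ is a Courant algebroid together with an isomorphism from its ample algebra to $\cA$. By Theorem~\ref{thm:model}, every Courant extension is isomorphic to one whose underlying model is our fixed $(E,\pi)$. Put
\[ \cT(\cA)=\{z\in\cW^3(E)\mid dz=\pp\}\,/\,d\cW^2(E). \]
This set is empty if $p_1(\cA)\ne0$. Otherwise it is a principal homogeneous space of $\cH^3(\cF)$.

\begin{thm}\label{thm:torsor}
The map $\circ\mapsto\cs(\circ)$ induces a bijection from the isomorphism classes of Courant extensions of $\cA$ onto $\cT(\cA)$. Under this bijection, $\cH^3(\cF)$ acts by twisting with closed $3$-forms on $\cF$.
\end{thm}

\begin{thm}\label{thm:class}
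Let $E$ be a Courant algebroid, regarded as a model of $\cA_E$.
\begin{enumerate}
\item The element $\cs(\circ)$ is closed modulo $\cJ(E)$. Its class $\chi(E)\in H^3(\cA_E)$ is preserved by isomorphisms, and twisting by a closed $H\in\Omega^3(\cF)$ adds $a^*[H]$ to it.
\item For every $x\in M$, $i_x^*\chi(E)$ is the class of the Cartan $3$-form of $\mfg_x$.
\item If $E$ is regular, then $\chi(E)$ is the class constructed in~\cite{CSX}.
\end{enumerate}
\end{thm}

We call $\chi(E)$ the \textbf{characteristic class} of $E$. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Standard structures}

In this section, $\cA$ is a quadratic Lie--Rinehart algebra.

\subsection{Construction of a model}\label{sec:existence}

Choose a presentation $\pi:P\to\cA$ with kernel $\cN$, and put $r=a\pi$. Lift $t$ to a symmetric tensor, regarded as a map $\tau=\tau^*:P^*\to P$. Nondegeneracy for $N=\cA$ gives $(a\otimes1)t=0$, that is,
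\begin{equation}\label{eq:tr}
\pi\tau r^*=0.
\end{equation}
We first invert $\tau$ as far as possible.

\begin{lem}\label{lem:g}
There exist a symmetric map $g:P\to P^*$ and a map $\sigma:\XX\to P$ such that
\[ g(\cN)\subset r^*\Omega^1\qquad\text{and}\qquad\pi(\tau g+\sigma r)=\pi. \]
\end{lem}

\begin{proof}
Let $q:P^*\to\cC=P^*/r^*\Omega^1$ be the projection, and view the identity of $P$ as an element $1_P\in P\otimes P^*$. Since $qr^*=0$, the element $(\pi\otimes q)1_P$ of $\cA\otimes\cC$ is annihilated by $a\otimes1$. By nondegeneracy, it equals $(1\otimes\lambda)t$ for some $\lambda:\cA\to\cC$.

Choose $g_1:P\to P^*$ with $qg_1=\lambda\pi$. Then $g_1(\cN)\subset r^*\Omega^1$, and $1_P-\tau g_1^*$ lies in the kernel of $\pi\otimes q$. Hence
\[ 1_P=\tau g_1^*+\sigma_1r+n \]
for some $\sigma_1:\XX\to P$ and $n:P\to\cN$. By projectivity, $g_1n=r^*u$ for some $u:P\to\Omega^1$. Now put
\[ g=g_1\tau g_1^*=g_1-g_1\sigma_1r-r^*u. \]
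The first expression shows that $g$ is symmetric, and the second that $g(\cN)\subset r^*\Omega^1$. Transposing the second expression and using~\eqref{eq:tr}, we get
\[ \pi\tau g=\pi\tau g_1^*-\pi\tau u^*r=\pi-\pi(\sigma_1+\tau u^*)r. \]
So we can take $\sigma=\sigma_1+\tau u^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}: existence]
Let $V=P\oplus\Omega^1$, and consider the symmetric maps
\[
G=\begin{pmatrix}g&r^*\\ r&0\end{pmatrix}:V\to V^*,\qquad
K=\begin{pmatrix}\tau&\sigma\\ \sigma^*&0\end{pmatrix}:V^*\to V.
\]
Define $\Pi:V\to\cA$ by $\Pi(p,\xi)=\pi p$, and put $\hat r=a\Pi$. Note that $\hat r^*\xi=G(0,\xi)$. By Lemma~\ref{lem:g} and~\eqref{eq:tr},
\begin{equation}\label{eq:KG}
\Pi KG=\Pi,\qquad G(\ker\Pi)=\hat r^*\Omega^1.
\end{equation}

We claim that $G$ has constant rank. By~\eqref{eq:KG}, the map $\Delta=GKG-G=G(KG-1)$ takes values in $\hat r^*\Omega^1$. So $\Delta=\hat r^*w$ for some $w:V\to\Omega^1$. Since $\Delta$ is symmetric, we also have $\Delta=w^*\hat r$, and therefore $\Delta KG=\Delta$. For $K'=2K-KGK$ we obtain
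\[ GK'G=2(G+\Delta)-(G+\Delta)KG=2(G+\Delta)-(G+2\Delta)=G. \]
Hence $K'G$ is an idempotent with the same kernel as $G$ in every fiber. This proves the claim.

It follows that $E=V/\ker G$ is a pseudo-Euclidean vector bundle. The identity $GK'G=G$ says that its inverse metric is the image of $K'\in S^2V$. From~\eqref{eq:KG} we get $\Pi K'G=\Pi$, so $\Pi$ descends to a surjection $\pi_E:E\to\cA$. Put $\rho=a\pi_E$. The class of $(0,\xi)$ in $E$ is $\rho^*\xi$, so the second identity in~\eqref{eq:KG} gives $\ker\pi_E=\rho^*\Omega^1$.

Finally, $(\Pi\otimes\Pi)K=t$. As a tensor, $KGK$ equals $(KG\otimes1)K$, so $(\Pi\otimes\Pi)(KGK)=t$ as well. Hence $(\Pi\otimes\Pi)K'=t$, and $(E,\pi_E)$ is a model.
\end{proof}

\subsection{Isomorphisms of models}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:model}: uniqueness]
Choose $\phi:E\to E'$ with $\pi'\phi=\pi$. Then $\rho'\phi=\rho$. The tensors in $E'\otimes E'$ corresponding to $\phi\phi^*$ and to the identity both project to $t$. Hence
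\[ \phi\phi^*=1+\rho'^*v+w\rho' \]
for some $v:E'\to\Omega^1$ and $w:\XX\to E'$. Choose $w_1:\XX\to E$ with $\pi w_1=\pi'w$. Then
\[ \pi\phi^*\phi=\pi'\phi\phi^*\phi=\pi+\pi w_1\rho, \]
so that $\phi^*\phi-1=w_1\rho+\rho^*u_1$ for some $u_1:E\to\Omega^1$. The left-hand side is symmetric. Therefore $\phi^*\phi-1=\rho^*u+u^*\rho$, with $u=\frac12(u_1+w_1^*)$.

Put $\psi=\phi-\rho'^*u$. Then $\pi'\psi=\pi$ and, since $\rho'\rho'^*=0$,
\[ \psi^*\psi=\phi^*\phi-\rho^*u-u^*\rho=1. \]
So $\psi$ is an isometric embedding. Exchanging the two models shows that they have the same rank, and $\psi$ is onto.
\end{proof}

We identify a skew-adjoint endomorphism $B$ of $E$ with the $2$-form $\ip{B-}{-}$. It lies in $\Omega^2(\cF)$ exactly when it maps $E$ into $\rho^*\Omega^1$.

\begin{lem}\label{lem:B}
The isometries $\psi$ of a model $E$ with $\pi\psi=\pi$ are the maps $1+B$ with $B\in\Omega^2(\cF)$. If $\circ$ is a metric bracket with $d\cs(\circ)=\pp$, then
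\[ (1+B)^*\cs(\circ)=\cs(\circ)+2\,dB. \]
\end{lem}

\begin{proof}
The condition $\pi\psi=\pi$ means that $B=\psi-1$ takes values in $\rho^*\Omega^1$. Then $B^*B=0$, so $\psi$ is an isometry if and only if $B^*=-B$. In that case $B^2=0$ and $\rho B=0$.

Let $\iota$ be the derivation of degree $-1$ of $\cW(E)$ which vanishes on $\wedge E^*$ and sends $\bar\alpha$ to $\alpha\circ B$. It is well defined because $\rho B=0$. The derivation $d\iota+\iota d$ commutes with $d$, vanishes on $R$, and sends $\alpha\in E^*$ to $\alpha\circ B$. For $\psi_s=1+sB$, it follows that
\[ \tfrac{d}{ds}\psi_s^*=\psi_s^*(d\iota+\iota d), \]
since the two sides agree on $R$ and $E^*$. Now
\[
\iota\pp=2\,\theta^k\otimes\pi(Be_k)=0,\qquad
\iota\cs(\circ)=-\ip{e_i}{Be_k}\theta^i\theta^k=2B,
\]
and $\psi_s^*B=B$. Hence $\frac{d}{ds}\psi_s^*\cs(\circ)=2\,dB$.
\end{proof}

\subsection{Courant brackets on a model}

\begin{prop}\label{prop:master}
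For a metric bracket $\circ$ on a model $(E,\pi)$, the following are equivalent:
\begin{enumerate}
\item $(E,\circ)$ is a Courant algebroid and $\pi(e_1\circ e_2)=[\pi e_1,\pi e_2]$ for all $e_1,e_2\in E$;
\item $d\cs(\circ)=\pp$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\rho_i=\rho(e_i)$. From~\eqref{eq:plocal} and~\eqref{eq:cslocal},
\begin{equation}\label{eq:dcs}
d\cs(\circ)-\pp=(\gamma_{ijk}-c_{ijk})\,\theta^i\theta^j\,d\theta^k
+\big(\tfrac13\rho_i\gamma_{jkl}-\tfrac14c_{ij}{}^mc_{klm}\big)\theta^i\theta^j\theta^k\theta^l.
\end{equation}
The component of this element in $\wedge^2E^*\otimes\cC$ is
\[ \theta^i\theta^j\otimes\pi\big(e_i\circ e_j-[e_i,e_j]\big). \]
The expression $\pi(e\circ e'-[e,e'])$ is $R$-bilinear. So this component vanishes if and only if $\pi$ carries $\circ$ to the bracket of $\cA$.

Assume that it does. Then $\rho$ also preserves brackets, and the Jacobiator $J$ is a $4$-form. By Lemma~\ref{lem:p}, on the domain of the frame we may use the lifted bracket with $c_{ijk}=\gamma_{ijk}$. The Leibniz rule and the symmetric part of $\circ$ give
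\begin{multline*}
J(e_i,e_j,e_k,e_l)=\rho_i\gamma_{jkl}-\rho_j\gamma_{ikl}+\rho_k\gamma_{ijl}-\rho_l\gamma_{ijk}\\
-\gamma_{ij}{}^m\gamma_{klm}-\gamma_{jk}{}^m\gamma_{ilm}-\gamma_{ki}{}^m\gamma_{jlm}.
\end{multline*}
Thus $J=\frac1{24}\big(4\rho_i\gamma_{jkl}-3\gamma_{ij}{}^m\gamma_{klm}\big)\theta^i\theta^j\theta^k\theta^l$, and~\eqref{eq:dcs} becomes $d\cs(\circ)-\pp=2J$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:obstruction} and~\ref{thm:torsor}}

Fix a model $(E,\pi)$. By Theorem~\ref{thm:model}, Proposition~\ref{prop:master} and Lemma~\ref{lem:B}, the isomorphism classes of Courant extensions of $\cA$ are the orbits of the group $1+\Omega^2(\cF)$ on the set of metric brackets satisfying $d\cs(\circ)=\pp$. By Lemma~\ref{lem:B}, $\cs$ maps each orbit to a single element of $\cT(\cA)$.

To prove injectivity, suppose that $\cs(\circ')-\cs(\circ)$ is exact. This difference lies in $\wedge^3E^*$. By Lemma~\ref{lem:three}(2), it equals $2\,dB$ for some $B\in\Omega^2(\cF)$. Then $\cs(\circ')=(1+B)^*\cs(\circ)$. Since $\cs$ is natural and injective, $\circ'$ is the pullback of $\circ$ by $1+B$.

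To prove surjectivity, let $dz=\pp$, and let $z_1$ be the component of $z$ in $E^*\otimes\cC$. Comparing components in $S^2\cC$ gives
\[ \delta z_1=\pp=\delta(g_{ij}\theta^i\bar\theta^j). \]
By Lemma~\ref{lem:three}(1), $z_1-g_{ij}\theta^i\bar\theta^j=\delta B$ for some $B\in\wedge^2E^*$. Then $z-dB$ lies in $g_{ij}\theta^i\bar\theta^j+\wedge^3E^*$. It is therefore the Chern--Simons element of a metric bracket, and it satisfies $d(z-dB)=\pp$.

The assertion about twists follows from $\cs(\circ_H)=\cs(\circ)+H$ and Lemma~\ref{lem:three}(3). This proves Theorem~\ref{thm:torsor}. Theorem~\ref{thm:obstruction} follows, since $\cT(\cA)$ is nonempty exactly when $p_1(\cA)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:class}}

(1) Let $f$ be a flat morphism on $\cW(E)$. By right exactness of the tensor product, $\curv(f)=\sum b_k\otimes n_k$ with $n_k\in\ker\pi$. Since $\ker\pi$ is isotropic,
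\[ f(\pp)=\sum b_kb_l\ip{n_k}{n_l}=0. \]
Hence $d\cs(\circ)=\pp$ belongs to $\cJ(E)$. The other assertions follow from the naturality of $\cs$ and from $\cs(\circ_H)=\cs(\circ)+H$.

(2) We have $\mfg_x=\ker\rho_x/\rho_x^*(T_x^*M)$, with the form induced by the metric of $E$. A lift $\ell:\mfg_x\to E_x$ takes values in $\ker\rho_x$, and its curvature takes values in $\rho_x^*(T_x^*M)$. These two spaces are orthogonal, so $g_{ij}\theta^i\bar\theta^j$ restricts to zero. Both $\cb{-}{-}$ and $[-,-]$ induce the bracket of $\mfg_x$. Therefore $C$ restricts to $(2-3)([u,v],w)$, which is the Cartan $3$-form.

(3) Choose a dissection $E\cong F^*\oplus\cG\oplus F$ as in~\cite{CSX}, and let $j$ be the inclusion of $\cA_E\cong\cG\oplus F$ into $E$. By Lemma~\ref{lem:HA}(2) and~\eqref{eq:pull}, $\chi(E)$ is represented by the $3$-form
\[ (u_1,u_2,u_3)\mapsto\tfrac23\ip{\cb{ju_1}{ju_2}}{ju_3}-\ip{j[u_1,u_2]}{ju_3}+\CP \]
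on $\cA_E$. Let $(\nabla,R^\kappa,H)$ be the connection, curvature and $3$-form of the dissection. Let $X,Y,Z\in F$ and $u,v,w\in\cG$. The bracket formulas of \cite[\S2.1]{CSX} give the following cyclic sums.
\[
\begin{array}{c|c|c}
\text{arguments}&\ip{\cb{j-}{j-}}{j-}+\CP&\ip{j[-,-]}{j-}+\CP\\ \hline
X,Y,Z&\frac32H(X,Y,Z)&0\\
X,Y,u&3(R^\kappa(X,Y),u)&(R^\kappa(X,Y),u)\\
X,u,v&\frac32\big((\nabla_Xu,v)-(u,\nabla_Xv)\big)&(\nabla_Xu,v)-(u,\nabla_Xv)\\
u,v,w&3([u,v],w)&3([u,v],w)
\end{array}
\]
So our form takes the values $H(X,Y,Z)$, $(R^\kappa(X,Y),u)$, $0$ and $-([u,v],w)$ respectively. It is thus the standard $3$-form of \cite[\S2.3]{CSX}, which represents the class defined there. \qed

\subsection{Classification}

Assume that $p_1(\cA)=0$, and let $\sigma\in\Aut(\cA)$. Theorem~\ref{thm:model}, applied to the models $(E,\sigma\pi)$ and $(E,\pi)$, gives an isometry $\tilde\sigma$ of $E$ with $\pi\tilde\sigma=\sigma\pi$. It preserves the anchor and carries lifted brackets to lifted brackets. Hence $\tilde\sigma^*\pp=\pp$, and $\tilde\sigma^*$ acts on $\cT(\cA)$.

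Let $h_\sigma$ be the operator~\eqref{eq:homotopy} for $\phi_0=1$ and $\phi_1=\tilde\sigma$. If $dz=\pp$, then
\[ \tilde\sigma^*z-z=d(h_\sigma z)+h_\sigma\pp. \]
So $\tilde\sigma^*$ acts on $\cT(\cA)$ as the translation by
\[ \nu(\sigma)=[h_\sigma\pp]\in\cH^3(\cF). \]
Two lifts of $\sigma$ differ by an element of $1+\Omega^2(\cF)$, which acts trivially on $\cT(\cA)$ by Lemma~\ref{lem:B} and Theorem~\ref{thm:torsor}. Hence $\nu(\sigma)$ depends only on $\sigma$. Since translations compose additively, $\nu:\Aut(\cA)\to\cH^3(\cF)$ is a group homomorphism. We denote its image by $\II$.

\begin{thm}\label{thm:classification}
Let $\cA$ be a quadratic Lie--Rinehart algebra with $p_1(\cA)=0$. Then twisting makes $\Phi^{-1}([\cA])$ a principal homogeneous space of $\cH^3(\cF)/\II$. Moreover, every Courant extension $E$ of $\cA$ gives an exact sequence of groups
\[ 0\to\Omega^2_{\mathrm{closed}}(\cF)\to\Aut(E)\to\Aut(\cA)\xrightarrow{\ \nu\ }\cH^3(\cF). \]
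\end{thm}

\begin{proof}
An isomorphism of Courant algebroids between two Courant extensions on the model $E$ induces an automorphism $\sigma$ of $\cA$, and is one of its lifts $\tilde\sigma$. By Theorem~\ref{thm:torsor}, $\Phi^{-1}([\cA])$ is therefore the quotient of $\cT(\cA)$ by $\Aut(\cA)$. This group acts through the translations in $\II$, which proves the first statement.

By the same theorem, some lift of $\sigma$ preserves $\circ$ if and only if $\tilde\sigma^*$ fixes the class of $\cs(\circ)$ in $\cT(\cA)$. This means that $\nu(\sigma)=0$. By Lemma~\ref{lem:B}, a lift $1+B$ of the identity preserves $\circ$ if and only if $dB=0$.
\end{proof}

In the regular case, $\II$ is the stabilizer of the twisting action of $H^3(F)$, which is called the intrinsic group in~\cite{CSX}. The theorem of the introduction is now proved.

\subsection{Two examples}

\begin{ex}\label{ex:so4}
Let $\mfd=\mathfrak{so}(4)=\wedge^2\RR^4$ act on $M=\RR^4$. For a constant $\lambda\neq0$, equip $\mfd$ with the invariant metric $\lambda\,u\wedge v\in\wedge^4\RR^4=\RR$. The stabilizer of $x\ne0$ is the Lagrangian subalgebra $\wedge^2(x^\perp)$, and that of the origin is $\mfd$. Since all stabilizers are coisotropic, $E_\lambda=M\times\mfd$ is a Courant algebroid whose bracket extends that of $\mfd$~\cite{LM}.

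Up to sign, the anchor is the contraction $\iota_x$ with the position vector, and $\rho^*\Omega^1$ is the image of $\iota_x$ on $C^\infty(M,\wedge^3\RR^4)$. The coordinates form a regular sequence in $R$, so their Koszul complex is exact. Hence $\ker\rho=\rho^*\Omega^1$ on sections, and the anchor identifies the ample algebra with $\cF$.

\emph{The tensor $t$ is needed.} All the $E_\lambda$ have the same Lie--Rinehart algebra $\cF$, and the kernel of its anchor is zero. Their tensors are $t_\lambda=t_1/\lambda\ne0$. The only anchor-preserving automorphism of $\cF$ is the identity, and twisting does not change $t$. So the $E_\lambda$ remain pairwise non-isomorphic after arbitrary twists.

\emph{The characteristic class is not naive.} A naive cochain is annihilated, at each $x\ne0$, by contraction with $\wedge^2(x^\perp)$. By continuity along rays, its value at the origin is annihilated by all these subspaces, which span $\mfd$. So naive cochains of positive degree vanish at the origin. On the other hand, $\mfg_0=\mfd$ is semisimple, and its Cartan class is nonzero. Thus no naive class has property (2) of Theorem~\ref{thm:class}.

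\emph{Classification.} Since $\Aut(\cA)$ is trivial, $\II=0$. A linear map $\cF\to R$ is a section of $E_\lambda$ orthogonal to $\ker\rho=\rho^*\Omega^1$, hence an element of $\rho^*\Omega^1$. Therefore $\Omega^\bullet(\cF)$ is the whole naive complex. By the usual averaging argument, we may compute its cohomology with $SO(4)$-invariant forms.

The orbits away from the origin are $3$-spheres, so there are no nonzero invariant forms of degree $2$ or $4$. On $x\ne0$, an invariant $3$-form is $k(|x|)\varpi$, where $\varpi$ is the pullback of the volume form of $S^3$ by the radial projection. As a $\wedge^3\mfd^*$-valued function, $\varpi$ is constant on each punctured line through the origin. So if $k(|x|)\varpi$ extends to a form on $\cF$, then $k$ is smooth, even, and zero at the origin. By Whitney's theorem on even functions, $k(|x|)=|x|^2f(|x|^2)$ with $f\in C^\infty([0,\infty))$.

Conversely, $|x|^2\varpi$ is polynomial. To see this, view $x$ as a quaternion and $\mfd$ as the space of pairs $(u,v)$ of imaginary quaternions, acting by $ux-xv$. Up to a constant, the value of $\varpi$ on three such pairs is the determinant of the vectors $u_i-xv_ix^{-1}$. Rotations preserve the cross product, so this determinant is an affine function of the rotation $v\mapsto xvx^{-1}$. The entries of that rotation are quadratic forms divided by $|x|^2$. We conclude that
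\[ \Phi^{-1}([\cA_{E_\lambda}])\cong\cH^3(\cF)\cong C^\infty([0,\infty)). \]
Twists by $3$-forms on $M$ do not reach all these classes. Indeed, the integral of $|x|^2\varpi$ over the sphere of radius $\varepsilon$ is of order $\varepsilon^2$, whereas that of a $3$-form on $\RR^4$ is $O(\varepsilon^4)$.
\end{ex}

\begin{ex}\label{ex:local}
Let $M=\RR^5$, with coordinates $(y_1,y_2,x_1,x_2,x_3)$. Let $E$ be the trivial bundle with frame $v_1,v_2,v^1,v^2$, in which the only nonzero pairings are $\ip{v_1}{v^1}=\ip{v_2}{v^2}=1$. Define $\rho(v_1)=\rho(v_2)=0$ and
\[ \rho(v^1)=X_1=y_1\partial_{x_1}+y_2\partial_{x_3},\qquad\rho(v^2)=X_2=y_2\partial_{x_2}-y_1\partial_{x_3}. \]
The vector fields $X_1$ and $X_2$ commute, and they are independent where $y\neq0$. So they freely generate a singular foliation $\cF$. The module $\rho^*\Omega^1$ is generated by
\[ \ell_1=y_1v_1,\qquad\ell_2=y_2v_2,\qquad\ell_3=y_2v_1-y_1v_2. \]
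Thus $\cA=E/\rho^*\Omega^1$ is the direct sum of $Q=(Rv_1\oplus Rv_2)/(\ell_1,\ell_2,\ell_3)$ and $Rv^1\oplus Rv^2\cong\cF$.

The foliation acts on $Q$ by differentiating the coefficients of $v_1$ and $v_2$. This is well defined because $X_iy_j=0$. Put $w=y_2v_1$, and make $\cA$ the abelian extension of $\cF$ by $Q$ with $[v^1,v^2]=\pi(w)$. There is no cocycle condition to check, since $\cF$ has rank two.

The tensor $t=2\pi(v_1)v^1+2\pi(v_2)v^2$ is nondegenerate by Lemma~\ref{lem:coker}. Since $(a\otimes1)t=0$, the map $u\mapsto L_ut$ is $R$-linear, and invariance can be tested on generators. We have $L_{\pi(v_i)}t=0$, $L_{v^1}t=2\pi(v_2)\pi(w)$ and $L_{v^2}t=-2\pi(v_1)\pi(w)$. The last two vanish because, in $S^2E$,
\[ v_2w=v_1\ell_2,\qquad v_1w=v_1\ell_3+v_2\ell_1. \]
So $\cA$ is quadratic, and $E$ is a model of it.

For any metric bracket on $E$, the structure functions in our frame are totally skew-symmetric. Hence $\ip{v^1\circ v^2}{v^i}=0$ for $i=1,2$, which means that $v^1\circ v^2$ has no component along $v_1$ or $v_2$. If $\pi$ preserved brackets, $w$ would therefore be a combination $\sum f_i\ell_i$. Comparing linear terms at the origin would make $w$ a constant combination of $\ell_1,\ell_2,\ell_3$, which it is not.

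By Theorems~\ref{thm:model} and~\ref{thm:obstruction}, $p_1(\cA)\ne0$, and the same holds on every connected neighborhood of the origin. Yet $\cF$ is a Lie algebroid of rank two. It carries no nonzero alternating form of degree above two, and it is its own universal Lie $\infty$-algebroid in the sense of~\cite{LLS}. So neither the cohomology of forms on $\cF$ nor that of its universal Lie $\infty$-algebroid can replace $\cH^4(\cF)$ in Theorem~\ref{thm:obstruction}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AX} A.~Alekseev and P.~Xu, \emph{Derived brackets and Courant algebroids}, unpublished manuscript.

\bibitem{BBLM} F.~Bischoff, H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Deformation spaces and normal forms around transversals}, arXiv:1807.11153.

\bibitem{Bressler} P.~Bressler, \emph{The first Pontryagin class}, Compos. Math. \textbf{143} (2007); arXiv:math/0509563.

\bibitem{BG} R.~Bryant and P.~Griffiths, \emph{Characteristic cohomology of differential systems (I): General theory}, J. Amer. Math. Soc. \textbf{8} (1995).

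\bibitem{CCX} X.~Cai, Z.~Chen and M.~Xiang, \emph{The standard cohomology of regular Courant algebroids}, arXiv:2105.15019.

\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{On regular Courant algebroids}, J. Symplectic Geom. \textbf{11} (2013), 1--24; arXiv:0909.0319.

\bibitem{FRS} D.~Fiorenza, C.~L.~Rogers and U.~Schreiber, \emph{A higher Chern--Weil derivation of AKSZ $\sigma$-models}, Int. J. Geom. Methods Mod. Phys. \textbf{10} (2013).

\bibitem{LLS} C.~Laurent-Gengoux, S.~Lavau and T.~Strobl, \emph{The universal Lie $\infty$-algebroid of a singular foliation}, arXiv:1806.00475.

\bibitem{LM} D.~Li-Bland and E.~Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009).

\bibitem{LSX} Z.~Liu, Y.~Sheng and X.~Xu, \emph{The Pontryagin class for pre-Courant algebroids}, arXiv:1205.5898.

\bibitem{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. \textbf{45} (1997).

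\bibitem{PS} B.~Pym and P.~Safronov, \emph{Shifted symplectic Lie algebroids}, arXiv:1612.09446.

\bibitem{Roytenberg} D.~Roytenberg, \emph{Courant--Dorfman algebras and their cohomology}, arXiv:0902.4862.

\bibitem{Severa} P.~\v{S}evera, \emph{Letters to Alan Weinstein about Courant algebroids}, arXiv:1707.00265.

\bibitem{SX} M.~Sti\'enon and P.~Xu, \emph{Modular classes of Loday algebroids}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008).

\bibitem{Uchino} K.~Uchino, \emph{Remarks on the definition of a Courant algebroid}, Lett. Math. Phys. \textbf{60} (2002).

\end{thebibliography}

\end{document}
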